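# Exact Realization of Random Geometric Graphs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join two of $n$ uniform random points in a convex polytope of $\mathbb R^d$, $d\ge2$, when their distance is at most $r$. From the adjacency matrix alone, we compute in polynomial time $n$ points of the polytope that have exactly the same graph. The algorithm succeeds with probability $1-O(1/n)$ whenever $n^{-1/d+\beta}\le r\le n^{-\beta}$, for any fixed $\beta>0$. The problem is NP-hard in the worst case, and its random version was posed as an open question by Dani, Díaz, Hayes and Moore. Our method relies on a principle also found in boundary estimation: a boundary is pinned by the few sample points that fall in thin curved slabs along it.

## 1 Introduction

Many geometric inference procedures see a point cloud only through its neighborhood graph. In sensor networks and latent space models, this graph is often the only observation. The basic inverse problem is then to find a *realization*, that is, a point cloud whose neighborhood graph is the observed one. Realizations are precisely the maximum likelihood estimators of the positions.

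### 1.1 Recovering points from a graph

#### Overview

The problem has been studied from two sides.

(i) *Exact realization of arbitrary graphs.* Deciding whether a planar realization exists is NP-hard [6]. The problem is in fact complete for the existential theory of the reals, and some graphs require coordinates with exponentially many bits [12, 14].

(ii) *Approximate reconstruction of random graphs.* Consider $n$ uniform points in a square of area $n$, with connection radius $n^\alpha$. Díaz, McDiarmid and Mitsche [8] recover the positions within about one radius when $\alpha>3/14$. Dani, Díaz, Hayes and Moore [7] obtain an error $O(n^{1/2-4\alpha/3})$ for $\alpha<3/8$, and $O(\sqrt{\log n})$ beyond. See also [2] for deterministic designs, and [9, 10] for edges that are random given the positions.

The methods in (ii) are not guaranteed to return a realization. The first open question in [7] asks for one, under the name *consistent embedding*. To our knowledge, no polynomial-time algorithm was known for any $\alpha\in(0,1/2)$.

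#### Background

Accuracy alone does not answer this question. Take the radius as unit of length, and let $N$ be the number of points per unit volume. A typical vertex can move by order $1/N$ without changing the graph, whereas some pairs are within order $1/(nN)$ of the threshold. Moreover, when $N$ is a small power of $n$, nearly tight pairs form small frameworks that may be overconstrained or singular.

Our approach has a parallel in the work of Aamari, Aaron and Levrard [1] on estimating the boundary of a manifold. They show that thin curved slabs along the boundary contain sample points, and they detect such points through empty balls. These *witnesses* locate the boundary to within the thickness of the slab, far below the sample spacing, and rough estimates of the directions suffice. Our witnesses play a similar role for the sphere around each vertex, which separates its neighbors from its non-neighbors. We use their empty-ball test to discard vertices near the boundary of the domain.

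Several other ideas are borrowed. Occupied lenses are used in [7] to control graph distances. Our rigidity argument contains a linearized form of the Beckman–Quarles theorem [5] and of John's bound on rotations under small strain [11]. Treating isolated hard clusters by exhaustive search is reminiscent of [4].

### 1.2 Contribution

We answer the question of [7] for every $\alpha\in(0,1/2)$, and in every fixed dimension $d\ge2$ (Theorem 3.6). The algorithm computes a sketch, removes its large-scale strain, and repairs the remaining defects. We also make rigorous the argument, sketched in [7], that consistent embeddings can be warped away from the truth (Proposition 3.7).

### 1.3 Outline

Section 2 sets the framework. Section 3 describes the algorithm and states the results, which Section 4 discusses. Section 5 gives the proofs, with the intermediate lemmas deferred to the appendices.

## 2 Framework

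### 2.1 Statistical model

Fix $d\ge2$, $\beta>0$, and a convex polytope $\Omega_0\subset\mathbb R^d$ of volume one with the origin in its interior. Let $X_1,\dots,X_n$ be independent and uniform in $\Omega_0$. The graph $G$ has an edge $u\sim v$ when $|X_u-X_v|\le r$, where
$$n^{-1/d+\beta}\le r\le n^{-\beta}.\tag{2.1}$$
The algorithm is given $G$, $r$ and $\Omega_0$.

Throughout, $n$ is large and constants depend only on $d,\beta,\Omega_0$. Numbered constants are fixed large enough and built into the algorithm. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. Such statements may be proved for a Poisson sample of mean size $n$, which has exactly $n$ points with probability at least $c/\sqrt n$.

We rescale by setting $x_u=X_u/r$ and $\Omega=\Omega_0/r$. The intensity becomes $N=nr^d\ge n^{d\beta}$, and the diameter $L$ of $\Omega$ satisfies $cn^\beta\le L\le Cn$. The *depth* of a point is its distance to $\Omega^c$, a concave function on $\Omega$. By convexity, there is a constant $\kappa\in(0,1)$ such that
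$$\Omega\cap \mathrm B(z,R)\text{ contains a ball of radius }\kappa R\qquad(z\in\Omega,\ 0<R\le L).\tag{2.2}$$
Hence, w.o.p., every point of $\Omega$ is within $\delta=(\log^2n/N)^{1/d}$ of a vertex.

### 2.2 Margins and linearization

A *configuration* $p$ assigns a point $p_u\in\mathbb R^d$ to each vertex. Let $\varsigma_{uv}=-1$ for edges and $\varsigma_{uv}=1$ for non-edges. The *margin* of a pair is
$$\mu_{uv}(p)=\varsigma_{uv}\,(|p_u-p_v|-1),$$
and its *gap* is $\mu_{uv}(x)$. We seek a configuration whose margins are all positive. Errors are measured by the seminorm
$$[f]=\max_{u,v}\frac{|f_u-f_v|}{1\vee|x_u-x_v|}.$$

Given a configuration $y$, called the *sketch*, a pair is *near* if $|y_u-y_v|\in[1/2,2]$. For near pairs, set
$$\ell_{uv}(p)=\Big\langle p_v-p_u,\frac{y_v-y_u}{|y_v-y_u|}\Big\rangle,\qquad m_{uv}(p)=\varsigma_{uv}(\ell_{uv}(p)-1).$$
Let $\mathcal T(y,w)$ be the polyhedron of all $p$ such that $\|(p-y)_u-(p-y)_v\|_\infty\le w(1\vee|y_u-y_v|)$ for all $u,v$.

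If $[y-x]\le w=o(1)$, then $x\in\mathcal T(y,2w)$, and $[p-x]=O(w)$ on $\mathcal T(y,3w)$. Whenever $[p-x]=O(w)$, Pythagoras' theorem gives
$$0\le|p_u-p_v|-\ell_{uv}(p)=O(w^2)\ \text{ for near pairs},\qquad \mu_{uv}(p)\ge\tfrac14\ \text{ for the others}.\tag{2.3}$$

Finally, let $b$ be a fixed positive power of $n$ with $b^{100d}\le N$ and $b^5\le L$. Set
$$\Theta=\frac bN,\qquad\gamma_1=\frac1{bN},\qquad\varepsilon=\frac1{b^2N},\qquad\gamma_0=\frac{b^3}{N^2},\qquad\rho=b^3 .$$
Thus $\Theta^2\ll\gamma_0\ll\varepsilon\ll\gamma_1\ll\Theta$ and $\rho\varepsilon=\Theta$.

## 3 Main results

### 3.1 Sketching from boundary witnesses

#### Intuition

A slab of thickness $\eta$ along the unit sphere around $x_u$ is occupied once $\eta$ is slightly larger than $1/N$. A neighbor in the inner slab forbids stretching in its direction by more than $O(\eta)$. A non-neighbor in the outer slab forbids compression.

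Unlike in [1], the positions of these witnesses are unknown. We therefore chain them along paths that alternate between edges and non-edges.

**Definition 3.1 (Refinement step).** Let $\bowtie$ be a known symmetric relation such that
$$|x_u-x_v|\le1-\eta\ \Longrightarrow\ u\bowtie v\ \Longrightarrow\ |x_u-x_v|\le1 .$$
Given $y$ and $w$, the step returns any $p\in\mathcal T(y,2w)$ such that, on near pairs, $\ell_{uv}(p)\le1+\eta$ if $u\bowtie v$, and $\ell_{uv}(p)\ge1-2\eta-C_1w^2$ otherwise.

**Proposition 3.2 (Sketch).** *Using $O(\log^2n)$ refinement steps, one computes a configuration $y$ such that, w.o.p., $[y-Ox]\le\Theta/2$ for some orthogonal matrix $O$.*

We run the rest of the algorithm on $O'^{-1}y$ for every $O'$ in a $\Theta/4$-net of the orthogonal group. A realization can be checked, so it suffices that one run succeeds. We may thus assume that
$$[y-x]\le\Theta.\tag{3.1}$$

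### 3.2 Calibrating the sketch

#### Intuition

The repair step will graft a piece of the true configuration into an almost valid one. This requires the latter to have an average strain much smaller than $1/N$, which the constraints of $G$ do not force (Proposition 3.7). We measure this strain by counting edges among the pairs whose sketched length is close to one. The count is only reliable away from $\partial\Omega$.

**Definition 3.3 (Inner vertices).** A vertex $a$ is *inner* if every ball $\mathrm B(y_a+\xi,1)$ with $\xi\in(10d)^{-1}\mathbb Z^d$ and $|\xi|\le5$ contains some $y_u$.

Let $\psi$ be the probability density proportional to $(1-4|z|)_+$. For a unit vector $\omega$, let $\zeta_\omega(z)$ be proportional to $(1-\rho\,|z/|z|-\omega|)_+$, with integral one on the unit sphere. Fix a smooth nonincreasing function $\Phi$ with $\Phi(t)+\Phi(-t)=1$ and $\Phi=0$ on $[1,\infty)$, and let $h=N^{-2/3}$. Define
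$$M_{a,\xi}f=\frac{\sum_u\psi(y_u-y_a-\xi)f_u}{\sum_u\psi(y_u-y_a-\xi)},\qquad\Lambda_{a,\omega}(f)=\langle M_{a,\omega}f-M_{a,0}f,\omega\rangle,$$
$$\hat\Lambda_{a,\omega}=\frac1{N^2}\sum_{u\ne v}\psi(y_u-y_a)\,\zeta_\omega(y_v-y_u)\Big(\mathbf 1_{u\sim v}-\Phi\Big(\frac{|y_v-y_u|-1}{h}\Big)\Big).$$
Below, $K$ is the constant of Lemma B.2.

**Definition 3.4 (Calibration program).** Find $p$ such that:

- **(P1)** $p\in\mathcal T(y,3\Theta)$, and $p_u\in(1-\varepsilon)\Omega$ for all $u$.
- **(P2)** $|\Lambda_{a,\omega}(y-p)-\hat\Lambda_{a,\omega}|\le C_2\varepsilon$ for all inner $a$ and all $\omega$ in a $1/\rho$-net of the sphere.
- **(P3)** For every vertex $a$, $\sum(\gamma_0-m_{uv}(p))_+\le3K\gamma_0$, where the sum runs over near pairs with an endpoint within sketch distance $b^4$ of $a$.

**Proposition 3.5 (Calibration).** *With probability $1-O(1/n)$, the following holds for every $y$ satisfying (3.1). This linear program is feasible. For every solution $p$ and every $z\in\Omega$, there is an isometry $g$ with $|p_u-g(x_u)|\le C\Theta$ for all $x_u\in\mathrm B(z,200K\rho)$.*

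### 3.3 Repairing the defects

Call a near pair *defective* if $m_{uv}(p)<\gamma_0/2$. Link two endpoints of defective pairs when their sketch distance is at most $10\rho$, and call the connected components *classes*. The *zone* $Z$ of a class is the set of vertices within sketch distance $2\rho$ of it.

For each zone, enumerate all sets $\mathcal E$ of at most $K$ near pairs meeting $Z$. For each $uv\in\mathcal E$, enumerate all vectors $D_{uv}\in n^{-5}\mathbb Z^d\cap\mathrm B(0,3)$ with $\varsigma_{uv}(|D_{uv}|-1)\ge n^{-3}/2$. For each choice, solve the linear program
$$\begin{cases}q=p\text{ outside }Z,\qquad\|q_u-p_u\|_\infty\le C_3\Theta&\text{for }u\in Z,\\ \|q_v-q_u-D_{uv}\|_\infty\le n^{-5}&\text{for }uv\in\mathcal E,\\ m_{uv}(q)\ge\gamma_0/16&\text{for the other near pairs meeting }Z.\end{cases}\tag{3.2}$$
Replace $p$ on $Z$ by the first solution found.

**Theorem 3.6 (Exact realization).** *Under (2.1), a deterministic algorithm running in time $n^C$ outputs, with probability at least $1-C/n$, points $\hat X_1,\dots,\hat X_n\in\Omega_0$ such that for all $u\neq v$,*
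$$|\hat X_u-\hat X_v|\le r(1-n^{-4})\ \text{ if }u\sim v,\qquad|\hat X_u-\hat X_v|\ge r(1+n^{-4})\ \text{ otherwise}.$$

In particular, $O(\log n)$ bits per coordinate suffice. Realizations are also far from unique.

**Proposition 3.7 (Warped realizations).** *Let $\Omega_0=[-1/2,1/2]^d$. With probability $1-O(1/n)$, the graph has a realization in $\Omega$ in which some distance differs from its true value by at least $cL/N$.*

In the planar normalization of [7], this is a distortion of order $n^{1/2-2\alpha}$.

## 4 Conclusion and further perspectives

Random geometric graphs can be realized exactly in polynomial time throughout the range considered in [7]. The exponent of the running time grows as $\beta\to0$, because larger clusters of nearly tight pairs appear. We have not tried to optimize it.

Our argument does not cover polylogarithmic degrees or a constant radius $r$. It also uses the uniformity of the sample in the calibration step. Extending it to unknown densities and curved supports, as in [1], is a natural next question.

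## 5 Proofs

### 5.1 A deterministic layout

Set $k=2\lceil\log n\rceil$, $\theta=(\log n)^{-3}$, $m_0=2d+4$ and $\theta'=\theta^{dm_0+1}$. For $\eta\le\theta'/2$, define the inner and outer slabs
$$S^\pm(\omega,\vartheta)=\{t\omega':\ t\in1\pm[\eta,2\eta],\ |\omega'|=1,\ |\omega'-\omega|\le\vartheta\}.$$
The sample is an *$\eta$-layout* if the following hold for every unit vector $\omega$.

- **(L1)** If $x_u+\omega$ has depth at least $\kappa/4$, both sets $x_u+S^\pm(\omega,\theta')$ contain a vertex.
- **(L2)** If $x_u$ has depth at least 3 and $|x_u-x_{u'}|\le4\theta'$, there are sample points $x_u=z_0,z_1,\dots,z_k=x_{u'}$ with $z_i-z_{i-1}\in S^-(\omega,\theta)$ for odd $i$, and $z_{i-1}-z_i\in S^+(\omega,\theta)$ for even $i$.
- **(L3)** Every point of $\Omega$ is within $\theta'$ of a vertex.

An *infinitesimal motion* is an affine map with skew-symmetric linear part.

**Theorem 5.1 (Rigidity of a layout).** *Consider an $\eta$-layout in a convex set satisfying (2.2), with $12/\kappa\le L\le Cn$. Let $[e]\le w$ and $t\ge\theta w$. Assume that for all $u,v,\omega$,*
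$$\langle e_v-e_u,\omega\rangle\le t\ \text{ if }x_v-x_u\in S^-(\omega,\theta),\qquad\langle e_v-e_u,\omega\rangle\ge-t\ \text{ if }x_v-x_u\in S^+(\omega,\theta).\tag{5.1}$$
*Then $[e-Wx]\le Ckt\log n$ for some skew-symmetric matrix $W$.*

*Proof.* Extend $e$ to $\Omega$ by giving each point the value at a nearest vertex, and set $T=kt$. Let $U$ be the intersection of $\Omega$ with a ball of radius $12/\kappa$ centered in $\Omega$. It contains a ball $\mathrm B(o,12)$.

**Step 1: unit distances.** For $u,u'$ as in (L2), summing (5.1) along the path gives $\langle e_{u'}-e_u,\omega\rangle\le T$ for every $\omega$. Hence $|e_u-e_{u'}|\le T$.

Let $z,z+\omega\in\mathrm B(o,8)$ have nearest vertices $u,u'$. Both witnesses given by (L1) at $u$ are within $4\theta'$ of $x_{u'}$. Therefore
$$|\langle e(z+\omega)-e(z),\omega\rangle|\le2T.\tag{5.2}$$

**Step 2: other distances.** Let $z\ne z'$ in $\mathrm B(o,2)$, let $\omega$ be the direction of $z'-z$, and put $f(s)=\langle e(z+s\omega),\omega\rangle$. Let $\tilde f$ be the 1-periodic function equal to $f$ on $[0,1)$. By (5.2), $|f-\tilde f|\le CT$ on $[-5,5]$.

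Write $\Delta_\xi e=e(\cdot+\xi)-e$. For unit vectors $\xi,\xi'$, (5.2) bounds the inner products of $\Delta_\xi\Delta_{\xi'}e$ with both $\xi$ and $\xi'$ by $4T$, as long as the points involved lie in $\mathrm B(o,8)$.

Fix a unit vector $\omega^\perp$ orthogonal to $\omega$. For $|s|\le1/2$, we have $s\omega=\xi_++\xi_-$ with the unit vectors
$$\xi_\pm=\tfrac s2\,\omega\pm\sqrt{1-s^2/4}\;\omega^\perp .$$
Decompose $s'\omega=\xi'_++\xi'_-$ in the same way for $s'\in[1,2]$. The lines spanned by $\xi_\pm$ make an angle above $75^\circ$ with $\mathbb R\omega$, and those spanned by $\xi'_\pm$ an angle of at most $60^\circ$. So each pair $(\xi_\pm,\xi'_\pm)$ is a well-conditioned basis of a plane containing $\omega$.

Now $\Delta_{s\omega}\Delta_{s'\omega}e(z)$ is a sum of four second differences along such pairs, evaluated within $\mathrm B(o,6)$. It follows that
$$|\tilde f(s+s')-\tilde f(s')-\tilde f(s)+\tilde f(0)|\le CT.$$
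By periodicity, this holds for all real $s,s'$. Sum over $s'=0,s,\dots,(j-1)s$, divide by $j$, and let $j\to\infty$. As $\tilde f$ is bounded, we get $|\tilde f(s)-\tilde f(0)|\le CT$.

Thus $|\langle e(z')-e(z),\omega\rangle|\le CT$. Lemma A.1 provides an infinitesimal motion $A$ with $|e-A|\le CT$ on $\mathrm B(o,2)$. Its linear part has norm at most $C(w+T)$.

**Step 3: up to the boundary.** Let $z\in U\setminus\mathrm B(o,2)$, and let $\omega$ point from $z$ to some $o'\in\mathrm B(o,1/2)$. Let $j$ be the integer nearest to $|z-o'|$. By concavity, the points $z+i\omega$ with $1\le i\le j$ have depth at least $\kappa/3$.

Starting at the vertex nearest to $z$, (L1) gives $j\le C$ successive inner witnesses in direction $\omega$. The last one lies in $\mathrm B(o,2)$, within $C\theta'$ of $z+j\omega$. Summing (5.1) and using the skew-symmetry of $A$ gives
$$\langle e(z)-A(z),\omega\rangle\ge-CT-C\theta'(w+T)\ge-C'T.$$
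Outer witnesses give the opposite bound. The admissible $\omega$ fill a spherical cap of constant radius, so $|e-A|\le CT$ on all of $U$.

**Step 4: all scales.** Any two points of $\Omega$ at distance at most one lie in a common set $U$. Summing along segments gives, for all $z,z'\in\Omega$,
$$|\langle e(z')-e(z),z'-z\rangle|\le CT\,(1\vee|z-z'|)\,|z-z'|.$$
By Lemma A.1, for $1\le R\le L$, the field $e$ is within $CTR$ of an infinitesimal motion on $\Omega\cap\mathrm B(z,R)$. By (2.2), the linear parts at consecutive dyadic scales differ by $O(T)$. They are thus all within $CT\log n$ of the linear part $W$ obtained on the whole of $\Omega$. Taking $z=x_u$ and $R\asymp1\vee|x_u-x_v|$ concludes the proof. ∎

### 5.2 Proof of Proposition 3.2

**One step.** Consider an $\eta$-layout and a sketch with $[y-Ox]\le w$, where $\eta\log^3n\le w\le\theta$. Rotating the picture, we may take $O=I$. By (2.3), $x$ is feasible in Definition 3.1.

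Let $p$ be any solution and $e=p-x$, so that $[e]\le Cw$. If $x_v-x_u\in S^-(\omega,\theta)$, the pair is near and $u\bowtie v$. Hence
$$\ell_{uv}(p)-\ell_{uv}(x)\le3\eta+Cw^2.$$
For the outer slab, we get similarly $\ell_{uv}(p)-\ell_{uv}(x)\ge-4\eta-Cw^2$.

The direction of $y_v-y_u$ is within $C\theta$ of $\omega$, so (5.1) holds with $t=C(\eta+\theta w)$. Theorem 5.1 gives $[e-Wx]\le Cw/\log n$, and therefore $\|W\|\le Cw$. Consequently
$$[p-\exp(W)x]\le Cw/\log n+Cw^2\le w/2.$$
After $O(\log n)$ steps, the accuracy is $\eta\log^3n$. The layout property does not depend on the sketch, so the same sample serves in every step.

**Descent through the scales.** Let $d_G$ be the graph distance. Subdividing a segment and moving each division point to a vertex within $\delta$ shows that, for integers $R\ge1$,
$$|x_u-x_v|\le R(1-2\delta)\ \Longrightarrow\ d_G(u,v)\le R\ \Longrightarrow\ |x_u-x_v|\le R.$$
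In particular, $d_G$ approximates all distances within $1+3\delta L$.

Choose $d+1$ vertices that maximize the Gram determinant computed from $d_G$. By (2.2), they span a simplex of volume at least $cL^d$. Trilateration from such a simplex is a Lipschitz function of the distances (see also [3]). It returns a configuration within $C(1+\delta L)$ of an isometric copy of $x$.

Let $R$ run through the powers of two, from the largest one below $\kappa L/12$ down to 2. At each stage, divide all lengths by $R$, and refine with the relation $d_G\le R$ and $\eta=2\delta$. The first stage starts with accuracy $C(1/L+\delta)\le\theta$. Each stage ends with accuracy $2\delta\log^3n\le\theta/2$, and halving $R$ at most doubles the seminorm.

At $R=1$, refine with adjacency and $\eta=\log^{C_0}n/N$. Lemma B.1 supplies all the required layouts, and the final accuracy is $\eta\log^3n\le\Theta/2$. ∎

### 5.3 Proof of Proposition 3.5

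We work on the events of Lemmas B.2 and B.3.

**Inner vertices.** A vertex of depth at least 7 is inner, by (3.1) and the $\delta$-density of the sample. If $a$ has depth less than 3, some unit vector $\omega$ satisfies $\langle x_u-x_a,\omega\rangle\le3$ for all $u$. For a grid point $\xi$ within $0.1$ of $4.5\,\omega$, the ball $\mathrm B(y_a+\xi,1)$ is then empty. So inner vertices have depth at least 3.

For $z$ of depth at least 3, write
$$\bar f(z)=\frac{\sum_u\psi(x_u-z)f_u}{\sum_u\psi(x_u-z)},\qquad\partial f(z,\omega)=\langle\bar f(z+\omega)-\bar f(z),\omega\rangle .$$
If $[f]\le C\Theta$, moving each argument of $\psi$ by at most $\tau\le1$ changes $\bar f$ by $O(\tau\Theta)$. Since $\delta+\Theta\le1/\rho$, for inner $a$ we get
$$\Lambda_{a,\omega'}(f)=\partial f(z,\omega)+O(\varepsilon)\qquad\text{if }|z-x_a|\le\delta,\ |\omega-\omega'|\le1/\rho.\tag{5.3}$$
Together with Lemma B.3, this gives
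$$\hat\Lambda_{a,\omega}=\Lambda_{a,\omega}(y-x)+O(\varepsilon).\tag{5.4}$$

**Feasibility.** Let $\Gamma_t$ be the graph of pairs with gap at most $t$. An edge of $\Gamma_{10\gamma_0}$ is *exceptional* if it shares a vertex with another edge of $\Gamma_{10\gamma_0}$.

For each non-exceptional edge of $\Gamma_{10\gamma_0}$, move one endpoint by $2\gamma_0$ along the pair so as to increase its margin. Call the result $x^\circ$. Exceptional pairs are unchanged, so
$$\mu_{uv}(x^\circ)\ge n^{-3}\ \text{ for exceptional pairs},\qquad\mu_{uv}(x^\circ)\ge2\gamma_0\ \text{ for all others}.\tag{5.5}$$

Pick one vertex in each component of $\Gamma_{\gamma_1}$. Let $x_u^\sharp$ be the position of the vertex picked in the component of $u$, so that $|x_u^\sharp-x_u|\le2K$. Set
$$x^*=x^\circ-3\varepsilon x^\sharp .$$
Then $[x^*-x]\le C\varepsilon$ and $x_u^*=(1-3\varepsilon)x_u+O(\varepsilon)\in(1-2\varepsilon)\Omega$. Thus $x^*$ satisfies (P1), and it satisfies (P2) by (5.4).

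Within a component of $\Gamma_{\gamma_1}$, the configurations $x^*$ and $x^\circ$ have the same margins. A near pair joining two components has margin at least $\gamma_1-C\varepsilon\ge2\gamma_0$ in $x^*$. By (2.3), only exceptional pairs contribute to (P3), each at most $2\gamma_0$. At most $K$ of them occur in each sum, so (P3) holds.

**Accuracy.** Let $p$ be any solution, and extend $e=p-x$ by nearest vertices. We have $[e]\le C\Theta$. By (P2), (5.3) and (5.4), $|\partial e(z,\omega)|\le C\varepsilon$ whenever $z$ has depth at least 8.

Let $R=200K\rho$ and $U=\Omega\cap\mathrm B(z,R)\supset\mathrm B(o,\kappa R)$. Inscribe a regular simplex $o_0,\dots,o_d$ in $\mathrm B(o,\kappa R/2)$. On the segment from any $z'\in U$ to $o_i$, the point at distance $s$ from $z'$ has depth at least $\kappa s/4$.

Sum $\partial e$ over unit steps along the deep part of this segment, and use $[e]\le C\Theta$ for the two ends, which have bounded length. If $\omega$ is the direction of the segment, we obtain
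$$|\langle e(o_i)-e(z'),\omega\rangle|\le C\Theta+CR\varepsilon\le C'\Theta .$$
By Lemma A.1, $|e-A|\le C\Theta$ on $U$ for an infinitesimal motion $A$, whose linear part satisfies $\|W\|\le C\Theta$. Since $R\Theta^2\le\Theta$, the isometry $g(z')=o+A(o)+\exp(W)(z'-o)$ has the required property. ∎

### 5.4 Proof of Theorem 3.6

**Zones are small and separated.** By (P3), at most $6K$ defective pairs have an endpoint within sketch distance $b^4$ of a given vertex. Since $120K\rho<b^4$, a class has at most $12K$ vertices and sketch diameter at most $120K\rho$.

Distinct zones are at sketch distance at least $6\rho$, so no near pair meets two of them. A defective pair that meets a zone has both endpoints in the class of that zone.

**Grafting.** Fix a class with zone $Z$. Proposition 3.5 gives an isometry $g$ such that $|g(x_u^\circ)-p_u|\le C\Theta$ at all endpoints of near pairs meeting $Z$.

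Let $t_u$ be the distance from $x_u^\sharp$ to the true positions of the class. With $\lambda=1/(b^2\log n)$, set
$$\chi_u=\min\big\{1,(2\exp(-\lambda t_u)-N^{-2})_+\big\},\qquad q_u^*=(1-\chi_u)p_u+\chi_u\,g(x_u^\circ).$$
The weight $\chi$ equals 1 on the class, vanishes outside $Z$, and is constant on each component of $\Gamma_{\gamma_1}$. For near pairs we have $|t_u-t_v|\le C$, and so
$$|\chi_u-\chi_v|\le C\lambda(\chi_u+N^{-2}).\tag{5.6}$$

Consider a near pair meeting $Z$. Up to an error $C\Theta|\chi_u-\chi_v|$, the vector $q_v^*-q_u^*$ is the convex combination, with weight $\chi_u$, of $p_v-p_u$ and $g(x_v^\circ)-g(x_u^\circ)$. These two vectors differ by $O(\Theta)$, and the norm has a bounded Hessian near them. Therefore
$$\mu_{uv}(q^*)\ge\chi_u\,\mu_{uv}(x^\circ)+(1-\chi_u)\big(\mu_{uv}(p)-C\Theta^2\big)-C\Theta|\chi_u-\chi_v|.$$
The middle term is at least $(1-\chi_u)\gamma_0/4$. Indeed, either the pair is defective and $\chi_u=1$, or $m_{uv}(p)\ge\gamma_0/2$ and (2.3) applies. There are now two cases.

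- *Same component of $\Gamma_{\gamma_1}$.* The last term vanishes. By (5.5), $\mu_{uv}(q^*)\ge n^{-3}$ if the pair is exceptional, and $\mu_{uv}(q^*)\ge\gamma_0/4$ otherwise.
- *Different components.* Here $\mu_{uv}(x^\circ)\ge\gamma_1/2$. Using (5.6) and $\lambda\Theta=\gamma_1/\log n$,
$$\mu_{uv}(q^*)\ge\chi_u\gamma_1/4+(1-\chi_u)\gamma_0/4-\gamma_1N^{-2}\ge\gamma_0/8 .$$

At most $K$ exceptional pairs meet $Z$. Take them as $\mathcal E$, and let $D_{uv}$ be a grid point nearest to $q_v^*-q_u^*$. By (2.3), $q^*$ satisfies (3.2). The search therefore succeeds in every zone.

**The output is a realization.** Let $q$ be the configuration after all repairs, whichever solutions were chosen. Then $[q-x]\le C\Theta$, so (2.3) applies.

- Pairs in a selected set $\mathcal E$ have margin at least $n^{-3}/2-\sqrt d\,n^{-5}$.
- Other near pairs meeting a zone have margin at least $\gamma_0/32$.
- Near pairs meeting no zone are not defective, and have margin at least $\gamma_0/4$.
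- The remaining pairs have margin at least $1/4$.

All margins thus exceed $n^{-4}$. Moreover, $(1-\varepsilon)\Omega$ is at distance at least $c\varepsilon L\ge cb^2\Theta$ from $\Omega^c$, so $q$ lies in $\Omega$. We return $\hat X=rq$.

**Running time.** The algorithm solves $n^{O(1)}$ linear programs of polynomial size. Each feasibility proof above exhibits a point with slack $n^{-O(1)}$ in the inequalities, so all coefficients can be rounded to $O(\log n)$ bits. ∎

### 5.5 Proof of Proposition 3.7

Weight each pair by its gap. Consider self-avoiding paths with $j$ steps, each of gap at most $1/2$. For $c_0$ small, the expected number of such paths with total weight at most $c_0j/N$ is at most
$$n(CN)^j(c_0j/N)^j/j!\le n\exp(-j).$$
With probability $1-O(1/n)$, there is none with $j\ge2\log n$.

A step of gap above $1/2$ and length $s$ weighs at least $\max(1/2,s/3)$. Cutting a path at such steps shows that every path between points at distance $s$ weighs at least $c(s-3\log n)/N$.

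Let $f_u$ be half the weighted distance from $u$ to the vertices with negative first coordinate, truncated at $c'L/N$ for a small $c'$. Then $|f_u-f_v|$ is at most half the gap of $uv$. Moving each $x_u$ by $-f_u$ along the first axis therefore preserves the graph, and it keeps all points in the cube. Two vertices near the centers of the faces orthogonal to that axis get closer by at least $c'L/(2N)$. ∎

## Appendix A: A geometric lemma

**Lemma A.1.** *Let $U$ have diameter at most $2R$ and contain the vertices $o_0,\dots,o_d$ of a regular simplex with side at least $cR$. Suppose that $|\langle e(z)-e(o_i),z-o_i\rangle|\le RT$ for all $z\in U$ and all $i$. Then $|e-A|\le CT$ on $U$ for some infinitesimal motion $A$.*

*Proof.* Interpolate $e$ affinely on the simplex. The quadratic form of the linear part is at most $RT$ in absolute value on every edge. By polarization, its symmetric part has norm $O(T/R)$.

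Subtracting an infinitesimal motion does not affect the hypothesis, so we may assume that $|e(o_i)|\le CT$ for all $i$. Then $|\langle e(z),z-o_i\rangle|\le CRT$. Taking differences gives $|\langle e(z),o_i-o_0\rangle|\le CRT$, whence $|e(z)|\le CT$. ∎

## Appendix B: Probabilistic lemmas

**Lemma B.1 (Witnesses).** *Let $\log^{C_0}n/N\le\eta\le n^{-c}$. Then the sample is w.o.p. an $\eta$-layout, also after dividing all lengths by any $R\in[1,\kappa L/12]$.*

*Proof.* Rescaling only increases the intensity, and (L3) follows from $\delta\le\theta'$. We use a Poisson sample and the Mecke formula [13]. Taking a net of directions and halving the apertures, it suffices to treat a fixed $\omega$ and fixed endpoints $z,z'$.

A slab has volume at least $c\eta\theta'^{\,d-1}\ge\log^2n/N$, which gives (L1). We turn to (L2).

*Step distributions.* Let $\sigma$ be the probability measure on the unit sphere with density proportional to a smooth bump of radius $\theta/2$ at $\omega$. The Fourier transform of surface measure is $O((1+|\xi|)^{-1/2})$ [15]. Convolving with the transform of the bump gives
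$$|\hat\sigma(\xi)|\le C\theta^{-d}(1+|\xi|)^{-1/2}.$$
Multiply a $\sigma$-distributed vector by an independent uniform variable on $1\pm[\eta,2\eta]$, and call the resulting density $\kappa^\pm$. It obeys the same Fourier bound, is supported in $S^\pm(\omega,\theta/2)$, and is at most $Q=C\theta^{1-d}/\eta$.

By Fourier inversion, any convolution of at least $m_0$ of the measures $\sigma$, $\kappa^\pm$ and their reflections has a density that is bounded by $P=C\theta^{-dm_0}$ and is $P$-Lipschitz.

Let $\kappa_i=\kappa^-$ for odd $i$, and let $\kappa_i$ be the reflection of $\kappa^+$ for even $i$. Split the sample into $\lceil\log^2n\rceil$ groups of $k$ independent layers, each of intensity $\nu\ge cN/\log^3n$. In one group, set
$$Y=\nu^{-(k-1)}\sum\prod_{i=1}^k\kappa_i(z_i-z_{i-1}),$$
where $z_0=z$, $z_k=z'$, and $z_i$ ranges over layer $i$. Contributing paths stay in $\mathrm B(z,3)\subset\Omega$. It suffices to show that $Y>0$ with probability at least $1/2$, since the groups are independent.

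*First moment.* We have $\mathbb EY=\pi(z'-z)$ with $\pi=\kappa_1*\dots*\kappa_k$. Let $\pi_0$ be the density with Fourier transform $|\hat\sigma|^k$. It is maximal at the origin and supported in the unit ball, so $\pi_0(0)\ge c$. Replacing the factors one at a time gives $\|\pi-\pi_0\|_\infty\le2k\eta P$. Hence
$$\mathbb EY\ge c-2k\eta P-4\theta'P\ge c/2.$$

*Second moment.* Classify pairs of paths by the set $I\subset\{1,\dots,k-1\}$ of layers in which they coincide. This set cuts the steps into $|I|+1$ blocks. Let $\pi_{I,j}$ be the convolution of the $\kappa_i$ in block $j$. The Mecke formula gives
$$\operatorname{Var}Y=\sum_{I\ne\emptyset}\nu^{-|I|}\big(\pi_{I,0}^2*\dots*\pi_{I,|I|}^2\big)(z'-z).$$
Since $\int\pi_{I,j}^2\le Q$, each term is at most $\min_j\|\pi_{I,j}\|_\infty^2\,(Q/\nu)^{|I|}$. The minimum is at most $P^2$ if some block has at least $m_0$ steps. Otherwise it is at most $Q^2$, and $|I|\ge k/m_0-1$.

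For $C_0$ large, $\nu/Q\ge kP^2\log n$. Thus
$$\operatorname{Var}Y\le P^2\big((1+Q/\nu)^k-1\big)+2^kQ^2(Q/\nu)^{k/m_0-1}=o(1),$$
and Chebyshev's inequality concludes the proof. ∎

**Lemma B.2 (Nearly tight pairs).** *There is a constant $K$ such that, with probability $1-O(1/n)$:*

1. *all gaps are at least $n^{-3}$;*
2. *all components of $\Gamma_{\gamma_1}$ have at most $K$ vertices;*
3. *at most $K$ exceptional pairs have an endpoint in any given ball of radius $2b^4$.*

*Proof.* Given one endpoint, a pair has gap at most $t\le1$ with probability at most $CNt/n$. A union bound gives the first claim.

The expected number of trees with $j$ edges in $\Gamma_{\gamma_1}$ is at most $C_jn(N\gamma_1)^j=C_jnb^{-j}$. This is $O(1/n)$ for a large constant $j$, which gives the second claim.

Each exceptional pair lies in a component of $\Gamma_{10\gamma_0}$ with between 3 and $j$ vertices. Such a component contains a path on three vertices. A fixed ball of radius $5b^4$ contains $i$ disjoint such paths with probability at most
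$$\big(Cb^{4d}N(N\gamma_0)^2\big)^i\le N^{-i/2}.$$
A union bound over $O(n)$ balls, with $i$ a large constant, gives the third claim with $K=ij^2$. ∎

**Lemma B.3 (Strain statistic).** *W.o.p., for every $y$ satisfying (3.1), every vertex $a$ of depth at least 3 and every unit vector $\omega$,*
$$\hat\Lambda_{a,\omega}=\partial(y-x)(x_a,\omega)+O(\varepsilon).$$

*Proof.* Let $\varphi(t)=-\Phi'(t/h)/h$, a probability density on $[-h,h]$. Let $\upsilon(t)=\mathbf 1_{t\le0}-\Phi(t/h)$, which is odd away from zero and supported in $[-h,h]$. Write
$$s_{uv}=|x_u-x_v|-1,\qquad F_{uv}=\psi(x_u-z)\,\zeta_\omega(x_v-x_u).$$
The function $\zeta_\omega$ and its Lipschitz constant near the sphere are $O(\rho^d)$.

*Concentration.* The following hold w.o.p., uniformly over $\omega$, over $z$ of depth at least 3, and over $z'\in\mathrm B(z,2)$.

- **(a)** The ball $\mathrm B(z,3)$ contains $O(N)$ vertices. The shell of half-width $2h$ about the unit sphere centered at $z'$ contains $O(Nh)$ vertices. Also $N^{-1}\sum_u\psi(x_u-z')=1+O(1/\rho)$.
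- **(b)** If $|z'-z|\le1/4$, then $N^{-1}\sum_v\zeta_\omega(x_v-z')\,\varphi(|x_v-z'|-1)=1+O(1/\rho)$.
- **(c)** $N^{-1}\sum_u\psi(x_u-z)\,\zeta_\omega(z'-x_u)\,\varphi(|z'-x_u|-1)=\psi(z'-z-\omega)+O(1/\rho)$.
- **(d)** $N^{-2}\big|\sum_{u,v}F_{uv}\,\upsilon(s_{uv})\big|\le\varepsilon$.

Uniformity follows from polynomially fine nets. For (a)–(c), polar coordinates give the means. Bernstein's inequality bounds the normalized deviations by $C\rho^d(Nh)^{-1/2}\log n\le1/\rho$.

For (d), condition on the Poisson points outside $\mathrm B(z,1/4)$, which include every contributing $v$. For each $v$, the integral over $x_u$ is $O(h^2)$, because $\upsilon$ is odd and $\psi$ is Lipschitz. So the conditional mean of the double sum is $O(N^2h^2)$. By the shell count, each $u$ contributes $O(\rho^dNh)$. Bernstein's inequality then bounds the left side of (d) by
$$C\big(h^2+\rho^dhN^{-1/2}\log n\big)\le\varepsilon .$$

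*Expansion.* Take $z=x_a$ and $f=y-x$. After translating $y$, we may assume that $|f|\le C\Theta$ on $\mathrm B(z,3)$.

Only $O(N^2h)$ pairs contribute to $\hat\Lambda_{a,\omega}$, all with $|s_{uv}|\le2h$. Replacing their weights by $F_{uv}$ costs $O(\rho^d\Theta h)=O(\varepsilon)$. When $F_{uv}\neq0$,
$$\tau_{uv}:=|y_v-y_u|-|x_v-x_u|=\langle f_v-f_u,\omega\rangle+O(\Theta/\rho).$$
Taylor's formula gives
$$\mathbf 1_{u\sim v}-\Phi\big((s_{uv}+\tau_{uv})/h\big)=\upsilon(s_{uv})+\varphi(s_{uv})\tau_{uv}+O(\Theta^2/h^2).$$
The remainders contribute $O(\rho^d\Theta^2/h)=O(\varepsilon)$ in total. By (a), (b) and (d),
$$\hat\Lambda_{a,\omega}=N^{-2}\sum_{u,v}F_{uv}\,\varphi(s_{uv})\,\langle f_v-f_u,\omega\rangle+O(\varepsilon).$$
Apply (c) to the terms in $f_v$, apply (b) to the terms in $f_u$, and normalize with (a). The result is $\langle\bar f(z+\omega)-\bar f(z),\omega\rangle+O(\Theta/\rho)$, and $\Theta/\rho=\varepsilon$. ∎
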